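\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\LL}{\Lambda_L}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tG}{\widetilde G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[The disordered Fermi gas without graph expansions]
{Boltzmann limit and quasifreeness for a weakly disordered Fermi gas,
without graph expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
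We give a short proof of two theorems of Chen and Sasaki on a homogeneous
ideal Fermi gas in a weak Gaussian potential on $\Z^d$, $d\geq3$. They state
that at all kinetic times the momentum distribution follows a linear Boltzmann
equation, and that quasifreeness survives the average over the disorder in the
kinetic limit. One Gaussian integration by parts gives an exact equation for
the momentum distribution. It becomes the Boltzmann equation once the
amplitude for a particle to return near its starting point is replaced by the
free one. This replacement, and quasifreeness, both follow from a single
$\ell^q$ bound on the resolvent. No Feynman graphs are used.
\end{abstract}

\maketitle

\section{Introduction}

We revisit the kinetic limit of an ideal Fermi gas in a weak static random
potential. Chen and Sasaki \cite{CS} determined this limit with the graph
expansions of \cite{EY,Ch1,Ch2}. Our purpose is to prove their theorems, under
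the same hypotheses, by a short and self-contained argument.

The gas occupies a periodic box of side length $L$ in $\Z^d$, $d\geq3$. The
kinetic energy is $E(p)=\sum_j\cos(2\pi p_j)$, and the potential is
$\eta\,\omega_x$, with independent standard Gaussians $\omega_x$. The initial
state is translation invariant, with momentum distribution $F_0$. One sets
$t=T/\eta^2$ and lets first $L\to\infty$ and then $\eta\to0$. The first theorem
of \cite{CS} says that the averaged momentum distribution converges to the
solution of
\begin{equation}\label{eq-boltz}
 \partial_TF_T(p)=2\pi\int du\,\delta(E(u)-E(p))\,(F_T(u)-F_T(p)).
\end{equation}
The second says that for quasifree initial states, the limits of the averaged
higher correlation functions are determinants of the limiting two-point
function.

Our proof rests on an exact identity. Let $U_t$ be the one-particle propagator
and $P_y$ the projection onto the site $y$. The two-point function is the
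matrix $B_t=U_t^*F_0U_t$, and Gaussian integration by parts gives
\begin{equation}\label{eq-exact}
 \partial_T\,\Exp B_t(x,0)=\Exp\,[Q_0-Q_x,B_t](x,0),
 \qquad Q_y:=\int_0^tU_s^*P_yU_s\,ds .
\end{equation}
The operators $Q_y$ enter only through the four vectors $Q_y\delta_{y'}$ with
$y,y'\in\{0,x\}$. We show that these converge in norm to deterministic
vectors. The expectation then falls on $B_t$ alone, and \eqref{eq-exact}
becomes \eqref{eq-boltz}. The only bound on $B_t$ that we need is
$0\leq B_t\leq1$, so large $T$ and discontinuous $F_0$ cause no extra work.
The convergence of the four vectors is a question about one resolvent, at
distance $\eta^2$ from the real axis. It is settled by the $\ell^q$ bound of
Proposition \ref{prop-apriori}. The same bound shows that the entries of $B_t$
have small variance, which gives quasifreeness.

The linear Boltzmann equation was derived from a random Schr\"odinger
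evolution by Spohn \cite{Sp} for small $T$, and by Erd\H{o}s and Yau \cite{EY}
for all $T$. The lattice model and its higher moments were treated by Chen
\cite{Ch1,Ch2}; see also \cite{Bu,LS}, and \cite{ESY} for longer times. For
general $T$, these proofs expand $U_t$ to an order that diverges as
$\eta\to0$. They classify and estimate the resulting graphs, bound a remainder
by partitioning the time interval, and resum the ladder graphs. The proof of
quasifreeness in \cite{CS} needs in addition the graphs with several particle
lines from \cite{Ch2}. None of these steps occurs below.

The work closest to ours in method is that of Black, Drogin and Hern\'andez
\cite{BDH1,BDH2}; see also the notes \cite{He}. Without graphs, they prove
diffusion for the resolvent, and time-averaged bounds for the propagator,
beyond the kinetic scale. They do not derive a scaling limit for the
propagator. From \cite{BDH2} we take the scheme of Sections \ref{ssec-apriori}
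and \ref{ssec-return}: an a priori $\ell^q$ bound on the resolvent, the
Poincar\'e inequality for its variance, and a self-consistent equation for its
mean. For the a priori bound we place the potential between square roots of
the free resolvent. This device is due to Bourgain \cite{Bo1,Bo2}, and it is
remarked in \cite{BDH1} that the resulting operator can be estimated by matrix
concentration. Lemma \ref{lem-kato} is Kato's smoothing argument \cite{Ka}.
The use of Gaussian integration by parts in evolution equations is classical,
under the name of the Furutsu--Novikov formula.

What we add is the closure of \eqref{eq-exact}, the variance bound for $B_t$,
and a shorter route through the scheme of \cite{BDH2}. The identity
\eqref{eq-exact} takes the place of their equation for a product of two
resolvents, and it gives the limit at each fixed time. We need neither tail
bounds for the Dyson series nor a stability analysis of the self-consistent
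equation. An elementary estimate on Bessel functions replaces the oscillatory
integral bounds on energy surfaces, so that no energies have to be excluded.
We treat only Gaussian disorder and homogeneous states, as do the theorems of
\cite{CS}.

\section{Definition of the model}

Let $d\geq3$ and $\LL:=(-\frac L2,\frac L2]^d\cap\Z^d$, with periodic boundary
conditions. The dual lattice is $\LL^*:=\LL/L\subset\Tor^d=\R^d/\Z^d$. In
finite volume $\int dp$ means $L^{-d}\sum_{p\in\LL^*}$, and in infinite volume
it is the Lebesgue integral over $\Tor^d$. We identify $\ell^2(\Z^d)$ with
$L^2(\Tor^d)$, and $\ell^2(\LL)$ with $L^2(\LL^*)$, by
\[
 \delta_x\ \longleftrightarrow\ e_x(p):=e^{2\pi ip\cdot x}.
\]
A bounded function of $p$ is regarded both as a vector and as a multiplication
operator. Inner products are antilinear on the left. We write
$A(x,y):=\la\delta_x,A\delta_y\ra$ and $|x|:=\sum_j|x_j|$. A norm without
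subscript is the $\ell^2$ norm or the corresponding operator norm.

Let $a_x^+,a_x$ be the creation and annihilation operators on the fermionic
Fock space over $\ell^2(\LL)$, and put
\[
 a_p:=\sum_{x\in\LL}\overline{e_x(p)}\,a_x,\qquad
 a(g):=\int dp\,g(p)\,a_p,\qquad a^+(f):=a(f)^*.
\]
Test functions belong to $\cS(\Tor^d)=C^\infty(\Tor^d)$ and are restricted to
$\LL^*$. The Hamiltonian is
\begin{equation}
 H_\omega:=\int dp\,E(p)\,a_p^+a_p+\eta\sum_{x\in\LL}\omega_x\,a_x^+a_x,
 \qquad E(p):=\sum_{j=1}^d\cos(2\pi p_j),
\end{equation}
where $\{\omega_x\}_{x\in\Z^d}$ are independent real Gaussians with mean $0$
and variance $1$.

The corresponding one-particle operator on $\ell^2(\Z^d)$ is
\[
 h:=h_0+\eta V,\qquad h_0(x,y):=\tfrac12\mathbf 1_{|x-y|=1},\qquad
 V:=\sum_x\omega_xP_x .
\]
Here $h_0$ is multiplication by $E(p)$, so $\|h_0\|=d$, and $h$ is
self-adjoint on the domain of $V$ for every $\omega$. We set
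\[
 U_s:=e^{-ish},\qquad G(z):=(h-z)^{-1}=i\int_0^\infty e^{isz}U_s\,ds
 \quad(\im z>0).
\]
A superscript $0$ refers to $h_0$, and a superscript $L$ to the periodic
operator $h^L$ on $\LL$. Since $h$ is real, $U_s$ and $G(z)$ are symmetric
matrices.

\section{Statement of the main results}

For each $L$, let $\rho_0$ be a deterministic, translation invariant state on
the bounded operators on Fock space, and let
$\rho_t(A):=\rho_0(e^{itH_\omega}Ae^{-itH_\omega})$. Translation invariance
and the anticommutation relations give
\[
 \rho_0(a^+(f)a(g))=\la f,J_Lg\ra,\qquad
 J_L(p):=L^{-d}\rho_0(a_p^+a_p)\in[0,1].
\]
As in \cite{CS}, the initial momentum distribution is
\begin{equation}\label{eq-init}
 F_0(p):=\lim_{L\to\infty}J_L(p_L),
\end{equation}
where $p_L$ is the point of $\LL^*$ in $p+[-\frac1{2L},\frac1{2L})^d$. We
assume that this limit exists for almost every $p\in\Tor^d$. No regularity of
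$F_0$ is required.

\subsection{The Boltzmann limit}
The expression $\int du\,\delta(E(u)-\alpha)F(u)$ denotes the density at
$\alpha$ of the image of the measure $F(u)\,du$ under $E$. For $F=1$ this is
the density of states $\nu(\alpha)$, which is bounded by \eqref{eq-nu} below.
Let $\Pi$ be the orthogonal projection of $L^2(\Tor^d)$ onto the functions of
$E(p)$. Then \eqref{eq-boltz} reads $\partial_TF_T=\cL F_T$, where
\[
 \cL:=2\pi\,\nu(E)\,(\Pi-1)
\]
is bounded and self-adjoint. Its unique solution is
\begin{equation}\label{eq-sol}
 F_T=e^{T\cL}F_0=\Pi F_0+e^{-2\pi T\nu(E)}(F_0-\Pi F_0).
\end{equation}

\begin{theorem}\label{thm-1}
Let $f,g\in\cS(\Tor^d)$ and $T>0$. The averaged two-point function is
translation invariant,
\begin{equation}\label{eq-diag}
 \Exp\,\rho_t(a^+(f)a(g))
 =\int dp\,\overline{f(p)}\,g(p)\,L^{-d}\,\Exp\,\rho_t(a_p^+a_p).
\end{equation}
The limit
\[
 \Omega_T^{(2;\eta)}(f;g):=\lim_{L\to\infty}\Exp\,\rho_{T/\eta^2}(a^+(f)a(g))
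\]
exists for each $\eta>0$, and
\[
 \Omega_T^{(2)}(f;g):=\lim_{\eta\to0}\Omega_T^{(2;\eta)}(f;g)
 =\int_{\Tor^d}dp\,F_T(p)\,\overline{f(p)}\,g(p),
\]
where $F_T$ solves \eqref{eq-boltz} with initial condition \eqref{eq-init}.
\end{theorem}

By \eqref{eq-sol}, every function of $E(p)$ is stationary. This applies to the
Fermi--Dirac distributions $(1+e^{\beta(E(p)-\mu)})^{-1}$ and to their zero
temperature limit $\mathbf 1_{E(p)<\mu}$.

\subsection{Quasifreeness}
A number conserving state $\rho$ is quasifree if
\begin{equation}\label{eq-qf}
 \rho\big(a^+(f_1)\cdots a^+(f_r)\,a(g_s)\cdots a(g_1)\big)
 =\delta_{r,s}\det\big[\rho(a^+(f_i)a(g_j))\big]_{i,j=1}^r
\end{equation}
for all $r,s$ and all $f_i,g_j$. Writing the annihilation operators in the
opposite order, as in \cite{CS}, multiplies the left side by
$(-1)^{s(s-1)/2}$, both here and in the theorem below.

\begin{theorem}\label{thm-2}
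Assume in addition that $\rho_0$ is number conserving and quasifree. Then for
all $T>0$, $r\geq1$ and $f_i,g_j\in\cS(\Tor^d)$,
\begin{multline*}
 \lim_{\eta\to0}\lim_{L\to\infty}
 \Exp\,\rho_{T/\eta^2}\big(a^+(f_1)\cdots a^+(f_r)\,a(g_r)\cdots a(g_1)\big)\\
 =\det\big[\Omega_T^{(2)}(f_i;g_j)\big]_{i,j=1}^r .
\end{multline*}
\end{theorem}

\section{Proof of Theorem \ref{thm-1}}

We fix $T_0>0$ and always take $t=T/\eta^2$ with $0\leq T\leq T_0$. From
Section \ref{ssec-apriori} on, $\eta$ is small. We put
\[
 \lambda:=\log(1/\eta),\qquad q:=14d,\qquad q':=q/(q-1).
\]
Constants $C,c>0$ may depend on $d$ and $T_0$. Any further dependence is shown
by a subscript.

We use three standard facts about Gaussian variables. Write
$\partial_y=\partial/\partial\omega_y$. Let $Z(\omega)$ be bounded, and smooth
in any finite set of coordinates with bounded first derivatives. Then
\begin{equation}\label{eq-gauss}
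 \Exp[\omega_yZ]=\Exp[\partial_yZ],\qquad
 \Var Z:=\Exp|Z-\Exp Z|^2\leq\sum_y\Exp|\partial_yZ|^2 .
\end{equation}
These are integration by parts and the Poincar\'e inequality
\cite[Theorem 3.20]{BLM}. The latter extends to countably many variables by
conditioning on finitely many of them and using martingale convergence.
Finally, for finitely many deterministic Hermitian $n\times n$ matrices $A_x$
and any $b>0$, one has \cite[Theorem 4.1]{Tr}
\begin{equation}\label{eq-matrix}
 \Prob\Big(\Big\|\sum_x\omega_xA_x\Big\|\geq b\Big)
 \leq2n\exp\Big(-\frac{b^2}{2\|\sum_xA_x^2\|}\Big).
\end{equation}

\subsection{The thermodynamic limit}
Since $i[H_\omega,a(g)]=a(-ih^Lg)$, we have
\begin{equation}\label{eq-heis}
 e^{itH_\omega}a(g)e^{-itH_\omega}=a(U_t^Lg),\qquad
 \rho_t(a^+(f)a(g))=\la U_t^Lf,J_LU_t^Lg\ra .
\end{equation}
The operator $\Exp[U_t^{L*}J_LU_t^L]$ commutes with translations, so it is
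diagonal in $p$. This proves \eqref{eq-diag}.

For any real potential $W$ and $s\geq0$, expansion in the bounded hopping term
gives
\[
 e^{-is(h_0+W)}=\sum_{n\geq0}(-i)^n\int_{\substack{s_j\geq0\\s_0+\dots+s_n=s}}
 e^{-is_0W}h_0\,e^{-is_1W}\cdots h_0\,e^{-is_nW}\,ds_1\cdots ds_n .
\]
The $n$-th term has norm at most $(ds)^n/n!$. When applied to $\delta_x$, it
involves only sites within distance $n$ of $x$. Hence, if $U_s$ and $U_s'$ are
generated by two such Hamiltonians, on $\Z^d$ or on $\LL$, which agree on the
ball of radius $R$ about $x$, then
\begin{equation}\label{eq-speed}
 \|(U_s-U_s')\delta_x\|\leq2\min\Big\{1,\sum_{n>R}\frac{(ds)^n}{n!}\Big\}
 \leq2\min\{1,e^{3ds-R}\}.
\end{equation}

Regard $\ell^2(\LL)$ as a subspace of $\ell^2(\Z^d)$. The restriction of a
test function $f$ to $\LL^*$ is the periodization of its Fourier coefficients,
which tends to $f$ in $\ell^2$. So \eqref{eq-speed} gives $U_t^Lf\to U_tf$ in
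norm. Also
$J_L(x,y)=\int_{\Tor^d}J_L(p_L)e_{y-x}(p_L)\,dp\to F_0(x,y)$ by dominated
convergence, and $\|J_L\|\leq1$. Thus $J_L\to F_0$ in the weak operator
topology, and for every $\omega$,
\begin{equation}\label{eq-thermo}
 \lim_{L\to\infty}\rho_t(a^+(f)a(g))=\la f,B_tg\ra,\qquad B_t:=U_t^*F_0U_t .
\end{equation}
The sequence is bounded by $\|f\|_{L^\infty}\|g\|_{L^\infty}$, so we may take
expectations. The operator $\Exp B_t$ commutes with translations and lies
between $0$ and $1$. It is therefore multiplication by a function
$F_T^\eta:\Tor^d\to[0,1]$, and $\Omega_T^{(2;\eta)}(f;g)=\la f,F_T^\eta g\ra$.
It remains to prove that
\begin{equation}\label{eq-goal}
 F_T^\eta\to F_T\quad\text{weakly in }L^2(\Tor^d)\text{ as }\eta\to0 .
\end{equation}

\subsection{The free propagator}
Let $K_s(x):=U_s^0(x,0)=\int dp\,e^{-isE(p)}e_x(p)$. This function is even in
$x$, and $K_{-s}=\overline{K_s}$.

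\begin{lemma}\label{lem-free}
We have $|K_s(x)|\leq C_x(1+|s|)^{-3/2}$, and the function
$k(x):=\int_\R|K_s(x)|\,ds$ belongs to $\ell^{q/2}(\Z^d)$.
\end{lemma}

\begin{proof}
We have $K_s(x)=\prod_{i=1}^dj_{|x_i|}(s)$, where
\[
 j_n(s):=\frac1\pi\int_0^\pi e^{-is\cos\theta}\cos(n\theta)\,d\theta
 =\int_{-1}^1e^{-is\alpha}\,
 \frac{\cos(n\arccos\alpha)}{\pi\sqrt{1-\alpha^2}}\,d\alpha
\]
is $(-i)^n$ times the Bessel function of order $n$. We use the classical bound
$|j_n(s)|\leq C_n(1+|s|)^{-1/2}$, which gives the first claim, and the uniform
bound $|j_n(s)|\leq C(1+n)^{-1/3}$ of \cite{La}. Since
$(1-\alpha^2)^{-1/2}\in L^{5/3}(-1,1)$, the Hausdorff--Young inequality gives
$\int|j_n|^{5/2}ds\leq C$ uniformly in $n$. As $d\geq3$, it follows that
$\int|j_n|^d\,ds\leq C(1+n)^{-1/6}$. By H\"older's inequality,
$k(x)\leq C\prod_i(1+|x_i|)^{-1/(6d)}$, and this is in $\ell^{7d}$.
\end{proof}

By Fourier inversion,
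\begin{equation}\label{eq-nu}
 \nu_x(\alpha):=\int du\,\delta(E(u)-\alpha)\,e_x(u)
 =\frac1{2\pi}\int_\R e^{is\alpha}K_s(x)\,ds,\qquad|\nu_x|\leq k(x),
\end{equation}
and $\nu=\nu_0$. Moreover, for $z,\zeta$ in the upper half plane,
\begin{equation}\label{eq-G0}
 |G^0(z)(x,0)|\leq k(x),\qquad
 |G^0(z)(x,0)-G^0(\zeta)(x,0)|\leq C_x|z-\zeta|^{1/2}.
\end{equation}
The second bound follows from $|e^{isz}-e^{is\zeta}|\leq\min\{2,s|z-\zeta|\}$
and
\begin{equation}\label{eq-min}
 \int_0^\infty s^{-3/2}\min\{2,bs\}\,ds=Cb^{1/2}\qquad(b>0).
\end{equation}

\subsection{An a priori bound on the resolvent}\label{ssec-apriori}
From now on $z=\alpha+i\eta^2$ with $\alpha\in\R$, and $G=G(z)$. Define
\[
 M_y:=\sup_{\alpha\in\R}\,(1+|\alpha|)\,\|G\delta_y\|_q,\qquad M:=M_0 .
\]

\begin{proposition}\label{prop-apriori}
For every $n\geq1$, $\ \Exp M^n\leq C_n\lambda^{4n}$.
\end{proposition}

\begin{proof}
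Let $N_y:=\sup_\alpha\|G\delta_y\|_q$. These variables are identically
distributed and bounded by $\eta^{-2}$. The identity
$zG\delta_0=Gh\delta_0-\delta_0$ gives
\[
 M\leq1+(1+\eta|\omega_0|)N_0+\tfrac12\sum_{|y|=1}N_y .
\]
It is therefore enough to show that $N_0\leq C\lambda^4$ outside an event of
probability at most $\eta^{-C}e^{-c\lambda^2}$, which is smaller than any
power of $\eta$.

Let $R:=\lceil\eta^{-3}\rceil$ and $W:=\sum_{|x|\leq R}\omega_xP_x$, and let
$\tG$ be the resolvent of $h_0+\eta W$. By \eqref{eq-speed}, splitting the
time integral at $s=R/6d$,
\[
 \|(G(z)-\tG(z))\delta_0\|\leq2\eta^{-2}\big(e^{-R/2}+e^{-\eta^2R/6d}\big)\leq1 .
\]
So it suffices to bound $\|\tG(z)\|_{q'\to q}$, uniformly in $\alpha$.

Put $\sigma:=\eta^2\lambda^3$. For $w\in\R+i\sigma$ let $S:=|h_0-w|^{-1/2}$.
Then $\|S\|^2\leq1/\sigma$, and by \eqref{eq-nu},
\[
 |S^2(x,0)|\leq k(x)\int_{-d}^d\frac{d\alpha'}{|\alpha'-w|}\leq C\lambda\,k(x).
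\]
Since $k\in\ell^{q/2}$, duality and Young's convolution inequality give
\begin{equation}\label{eq-S}
 \|S\|_{2\to q}^2=\|S\|_{q'\to2}^2=\|S^2\|_{q'\to q}\leq C\lambda .
\end{equation}
Now $\eta SWS=\sum_{|x|\leq R}\omega_xA_x$ with $A_x:=\eta SP_xS$. These
operators act on the span of the vectors $S\delta_x$, $|x|\leq R$, which has
dimension at most $(2R+1)^d$, and they vanish on its orthogonal complement.
Furthermore,
\[
 \sum_{|x|\leq R}A_x^2=\eta^2S^2(0,0)\sum_{|x|\leq R}SP_xS
 \leq\frac{C\eta^2\lambda}{\sigma}=\frac C{\lambda^2}.
\]
By \eqref{eq-matrix} and a union bound, outside an event of probability
$\eta^{-C}e^{-c\lambda^2}$ we have $\eta\|W\|\leq1$ and
\[
 \|\eta SWS\|\leq\tfrac12\quad\text{for all }w\in\sigma\Z+i\sigma
 \text{ with }|\re w|\leq d+2 .
\]

Assume these bounds. If $|\alpha|>d+2$, then
$\|\tG(z)\|_{q'\to q}\leq\|\tG(z)\|\leq1$. Otherwise, choose one of the above
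points $w$ with $|z-w|\leq2\sigma$. The operator $S(h_0-w)S$ is unitary, so
\[
 \tG(w)=SYS,\qquad Y:=\big(S(h_0-w)S+\eta SWS\big)^{-1},\qquad\|Y\|\leq2 .
\]
Applying the resolvent identity twice, we get
\[
 \tG(z)=S\,\Big\{Y+(z-w)\,YS\big(1+(z-w)\tG(z)\big)SY\Big\}\,S .
\]
The operator in braces has norm at most $2+8(1+2\sigma\eta^{-2})\leq C\lambda^3$.
Hence $\|\tG(z)\|_{q'\to q}\leq C\lambda^4$ by \eqref{eq-S}.
\end{proof}

As a consequence, no wave function can spend much time at a given site.

\begin{lemma}\label{lem-kato}
For every $\omega$, every $y\in\Z^d$ and every $\psi\in\ell^2(\Z^d)$,
\[
 \tau_y(\psi):=\int_0^t|(U_s\psi)(y)|^2\,ds\leq CM_y\|\psi\|^2 .
\]
\end{lemma}

\begin{proof}
The Fourier transform of $e^{-\eta^2|s|}U_s$ is the positive operator
$2\im G$. By the Plancherel and Schwarz inequalities,
\[
 e^{-2T_0}\tau_y(\psi)\leq\frac2\pi\int|\la\delta_y,(\im G)\psi\ra|^2d\alpha
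 \leq\frac2\pi\int\im G(y,y)\,\la\psi,(\im G)\psi\ra\,d\alpha .
\]
Now use $\im G(y,y)\leq M_y$ and $\int\la\psi,(\im G)\psi\ra\,d\alpha=\pi\|\psi\|^2$.
\end{proof}

\subsection{Return amplitudes}\label{ssec-return}

\begin{proposition}\label{prop-return}
For each $x\in\Z^d$,
\[
 \Exp\int_0^t|U_s(x,0)-K_s(x)|^2\,ds\leq C_x\,\eta^{2/q}\lambda^4 .
\]
\end{proposition}

\begin{proof}
We compare $G(x,0)$ with $G^0(z)(x,0)$, beginning with the variance. The
resolvent identity gives
\begin{equation}\label{eq-ward}
 \partial_yG=-\eta\,GP_yG,\qquad\|G\delta_0\|^2=\eta^{-2}\im G(0,0).
\end{equation}
By \eqref{eq-gauss}, the Schwarz inequality, the symmetry of $G$ and
translation invariance,
\[
 \Var G(x,0)\leq\eta^2\,\Exp\sum_y|G(x,y)|^2|G(y,0)|^2
 \leq\eta^2\,\Exp\|G\delta_0\|_4^4 .
\]
Let $\theta:=2/(q-2)$. H\"older's inequality and \eqref{eq-ward} give
\[
 \|G\delta_0\|_4^4\leq\|G\delta_0\|^{2(1-\theta)}\|G\delta_0\|_q^{q\theta}
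 \leq\eta^{-2+2\theta}M^{3+\theta}.
\]
Since $2\theta>4/q$, Proposition \ref{prop-apriori} yields
\begin{equation}\label{eq-varG}
 \Var G(x,0)\leq C\eta^{4/q}.
\end{equation}

We turn to the mean. Let $m:=\Exp G(y,y)$, which does not depend on $y$ and
satisfies $\im m\geq0$. Put
\[
 \zeta:=z+\eta^2m,\qquad\xi(y):=\Exp\big[(G(y,y)-m)\,G(y,0)\big].
\]
Take the expectation of each component of $(h-z)G\delta_0=\delta_0$. By
\eqref{eq-gauss} and \eqref{eq-ward},
$\Exp[\omega_yG(y,0)]=-\eta\,\Exp[G(y,y)G(y,0)]$. We obtain
$(h_0-\zeta)\,\Exp G\delta_0=\delta_0+\eta^2\xi$, that is,
\[
 \Exp G(x,0)=G^0(\zeta)(x,0)+\eta^2\la G^0(\zeta)^*\delta_x,\xi\ra .
\]
The Schwarz inequality, \eqref{eq-ward} and \eqref{eq-G0} give
\[
 \|\xi\|^2\leq\frac{\im m}{\eta^2}\,\Var G(0,0),\qquad
 \|G^0(\zeta)^*\delta_x\|^2=\frac{\im G^0(\zeta)(0,0)}{\im\zeta}
 \leq\frac{k(0)}{\eta^2(1+\im m)} .
\]
Therefore $|\Exp G(x,0)-G^0(\zeta)(x,0)|^2\leq k(0)\Var G(0,0)$. Since
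$|\zeta-z|\leq\eta^2\Exp M\leq C\eta^2\lambda^4$, we may replace $\zeta$ by $z$
using \eqref{eq-G0}. Together with \eqref{eq-varG}, this proves the first of
the two bounds
\[
 \Exp|G(x,0)-G^0(z)(x,0)|^2\leq C_x\min\{\eta^{4/q},\ \lambda^8(1+|\alpha|)^{-2}\}.
\]
The second holds because $|G(x,0)|\leq M/(1+|\alpha|)$ and
$|G^0(z)(x,0)|\leq C/(1+|\alpha|)$. The integral of the right side over
$\alpha$ is at most $C_x\eta^{2/q}\lambda^4$. This completes the proof, since
by Plancherel's theorem
\[
 \int_0^t|U_s(x,0)-K_s(x)|^2ds
 \leq\frac{e^{2T_0}}{2\pi}\int_\R|G(x,0)-G^0(z)(x,0)|^2d\alpha .\qedhere
\]
\end{proof}

\subsection{Derivation of the Boltzmann equation}
Let $Q_y$ be as in \eqref{eq-exact}. Duhamel's formula gives
$\partial_yU_t=-i\eta\,U_tQ_y$, and so
\begin{equation}\label{eq-dB}
 \partial_yB_t=i\eta\,[Q_y,B_t].
\end{equation}
The vectors $\delta_x$ lie in the domain of $h$, so
$\partial_tB_t(x,0)=i[h,B_t](x,0)$. This is bounded by
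$C(1+|\omega_x|+|\omega_0|)$, and we may differentiate under the expectation.
Since $h_0$ commutes with $\Exp B_t$, we get from \eqref{eq-gauss} and
\eqref{eq-dB}
\[
 \partial_t\Exp B_t(x,0)=i\eta\,\Exp[(\omega_x-\omega_0)B_t(x,0)]
 =\eta^2\,\Exp[Q_0-Q_x,B_t](x,0).
\]
This is \eqref{eq-exact}. As $\Exp B_t(x,0)=\la e_x,F_T^\eta\ra$, it can be
written as
\begin{equation}\label{eq-exact2}
 \partial_T\la e_x,F_T^\eta\ra
 =\Exp\la(Q_0-Q_x)\delta_x,B_t\delta_0\ra-\Exp\la B_t\delta_x,(Q_0-Q_x)\delta_0\ra .
\end{equation}

\begin{lemma}\label{lem-Q}
Let $\gamma_x(p):=\int_0^\infty K_s(x)e^{isE(p)}ds$. Then
\[
 \Exp\|Q_y\delta_x-\gamma_{x-y}\,e_y\|\leq C_{x-y}\,\varepsilon_T,\qquad
 \varepsilon_T:=\eta^{1/q}\lambda^4+(1+T/\eta^2)^{-1/2}.
\]
\end{lemma}

\begin{proof}
By translation invariance we may take $y=0$. We have
$Q_0\delta_x=\int_0^tU_s(x,0)\,U_s^*\delta_0\,ds$ and
$\gamma_xe_0=\int_0^\infty K_s(x)\,U^0_{-s}\delta_0\,ds$. Their difference is
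\begin{multline*}
 \int_0^t(U_s(x,0)-K_s(x))\,U_s^*\delta_0\,ds
 +\int_0^tK_s(x)\,(U_{-s}-U_{-s}^0)\delta_0\,ds\\
 -\int_t^\infty K_s(x)\,U_{-s}^0\delta_0\,ds .
\end{multline*}
Pair the first term with an arbitrary unit vector and apply the Schwarz
inequality and Lemma \ref{lem-kato}. This bounds its squared norm by
$CM\int_0^t|U_s(x,0)-K_s(x)|^2ds$. By Propositions \ref{prop-apriori} and
\ref{prop-return}, its expected norm is at most $C_x\eta^{1/q}\lambda^4$.

For the second term, note that $\Exp\|V\psi\|^2=\|\psi\|^2$ for deterministic
$\psi$. Duhamel's formula, applied to a truncated potential and extended by
\eqref{eq-speed}, then gives
$\Exp\|(U_{-s}-U_{-s}^0)\delta_0\|\leq\min\{2,\eta s\}$. By Lemma
\ref{lem-free} and \eqref{eq-min}, this term contributes at most
$C_x\eta^{1/2}$. The third term has norm at most $C_x(1+t)^{-1/2}$.
\end{proof}

We insert Lemma \ref{lem-Q} into \eqref{eq-exact2}, using $\|B_t\|\leq1$. The
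vectors $\gamma_{x-y}e_y$ are deterministic, so $B_t$ is replaced by its mean
$F_T^\eta$. Up to an error of at most $C_x\varepsilon_T$, the right side of
\eqref{eq-exact2} equals
\begin{multline*}
 \la\gamma_x-\gamma_0e_x,F_T^\eta\ra-\la F_T^\eta e_x,\gamma_0-\gamma_xe_x\ra\\
 =\int dp\,F_T^\eta\,\big(2\re\gamma_x-2\,\overline{e_x}\,\re\gamma_0\big).
\end{multline*}
By \eqref{eq-nu}, $2\re\gamma_x=2\pi\nu_x(E)$, while
$\cL e_x=2\pi(\nu_x(E)-\nu(E)e_x)$. The last integral is therefore
$\la\cL e_x,F_T^\eta\ra$, and we have shown that
\begin{equation}\label{eq-approx}
 \big|\partial_T\la e_x,F_T^\eta\ra-\la e_x,\cL F_T^\eta\ra\big|\leq C_x\varepsilon_T .
\end{equation}

To conclude, let $D_T^\eta:=F_T^\eta-F_0-\int_0^T\cL F_{T'}^\eta\,dT'$. This is
bounded in $L^2(\Tor^d)$, uniformly in $\eta$ and $T\leq T_0$. Since
$\int_0^{T_0}\varepsilon_T\,dT\to0$, \eqref{eq-approx} shows that each Fourier
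coefficient of $D_T^\eta$ tends to zero. Hence $D_T^\eta\to0$ weakly for every
$T$. Variation of constants gives
\[
 F_T^\eta=e^{T\cL}F_0+D_T^\eta+\int_0^T\cL\,e^{(T-T')\cL}D_{T'}^\eta\,dT',
\]
and \eqref{eq-goal} follows by dominated convergence. Since $T_0$ was
arbitrary, Theorem \ref{thm-1} is proved.\qed

\section{Proof of Theorem \ref{thm-2}}

By \eqref{eq-heis}, the evolution only replaces the test functions by their
images under $U_t^L$. So $\rho_t$ satisfies \eqref{eq-qf} for every $\omega$.
By \eqref{eq-thermo} and bounded convergence,
\begin{equation}\label{eq-det}
 \lim_{L\to\infty}\Exp\,\rho_t\big(a^+(f_1)\cdots a^+(f_r)\,a(g_r)\cdots a(g_1)\big)
 =\Exp\det\big[\la f_i,B_tg_j\ra\big]_{i,j=1}^r .
\end{equation}
We claim that, uniformly in $x,x'\in\Z^d$,
\begin{equation}\label{eq-varB}
 \Var B_t(x,x')\leq C\eta^{4/q}\lambda^9 .
\end{equation}
Test functions have summable Fourier coefficients, so \eqref{eq-varB} implies
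that $\Var\la f_i,B_tg_j\ra\to0$. By Theorem \ref{thm-1}, $\la f_i,B_tg_j\ra$
then converges in probability to the constant $\Omega_T^{(2)}(f_i;g_j)$. These
variables are bounded by $\|f_i\|\|g_j\|$, so the right side of \eqref{eq-det}
converges to $\det[\Omega_T^{(2)}(f_i;g_j)]$, as asserted.

\subsection{Proof of \eqref{eq-varB}}
By \eqref{eq-dB},
\[
 \partial_yB_t(x,x')=i\eta\big(\la Q_y\delta_x,B_t\delta_{x'}\ra
 -\la B_t\delta_x,Q_y\delta_{x'}\ra\big).
\]
In view of the Poincar\'e inequality \eqref{eq-gauss}, it suffices to show
that
\begin{equation}\label{eq-grad}
 \Exp\sum_y|\la\psi,Q_y\delta_x\ra|^2\leq C\,t^{1-2/q}\lambda^9
\end{equation}
for every $x$ and every random vector $\psi$ with $\|\psi\|\leq1$.

The Schwarz inequality gives
$|\la\psi,Q_y\delta_x\ra|^2\leq\tau_y(\delta_x)\,\tau_y(\psi)$. We have
$\sum_y\tau_y(\psi)\leq t$ by unitarity, and $\tau_y(\psi)\leq CM_y$ by Lemma
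\ref{lem-kato}. H\"older's inequality with the weights $\tau_y(\psi)$ thus
yields
\begin{equation}\label{eq-holder}
 \sum_y|\la\psi,Q_y\delta_x\ra|^2
 \leq C\,t^{1-2/q}\Big(\sum_yM_y\,\tau_y(\delta_x)^{q/2}\Big)^{2/q}.
\end{equation}
Translating the $y$-th term by $-y$, and using the symmetry of $U_s$, we find
\[
 \Exp\sum_yM_y\,\tau_y(\delta_x)^{q/2}
 =\Exp\sum_yM\,\tau_0(\delta_{x-y})^{q/2}
 =\Exp\Big[M\sum_y\tau_y(\delta_0)^{q/2}\Big].
\]
By Plancherel's theorem, $\tau_y(\delta_0)\leq C\int|G(y,0)|^2d\alpha$.
Minkowski's inequality then gives
\[
 \Big(\sum_y\tau_y(\delta_0)^{q/2}\Big)^{2/q}
 \leq C\int_\R\|G\delta_0\|_q^2\,d\alpha\leq CM^2 .
\]
By Jensen's inequality and Proposition \ref{prop-apriori}, the expectation of
\eqref{eq-holder} is therefore at most
$Ct^{1-2/q}(\Exp M^{q+1})^{2/q}\leq Ct^{1-2/q}\lambda^9$. This proves
\eqref{eq-grad}, and with it \eqref{eq-varB} and Theorem \ref{thm-2}.\qed

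\begin{thebibliography}{99}

\bibitem{BDH1}
A. Black, R. Drogin, F. Hern\'andez,
{\em Tail bounds for the Dyson series of random Schr\"odinger equations},
arXiv:2502.02566 (2025).

\bibitem{BDH2}
A. Black, R. Drogin, F. Hern\'andez,
{\em Self-consistent equations and quantum diffusion for the Anderson model},
arXiv:2506.06468 (2025).

\bibitem{BLM}
S. Boucheron, G. Lugosi, P. Massart,
{\em Concentration Inequalities}, Oxford University Press (2013).

\bibitem{Bo1}
J. Bourgain, {\em On random Schr\"odinger operators on $\Z^2$},
Discrete Contin. Dyn. Syst. {\bf 8}, 1--15 (2002).

\bibitem{Bo2}
J. Bourgain, {\em Random lattice Schr\"odinger operators with decaying
potential: some higher dimensional phenomena},
Lecture Notes in Math. {\bf 1807}, Springer, 70--98 (2003).

\bibitem{Bu}
M. Butz, {\em Dynamical self-averaging for a lattice Schr\"odinger equation
with weak random potential}, arXiv:1312.6979 (2013).

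\bibitem{Ch1}
T. Chen, {\em Localization lengths and Boltzmann limit for the Anderson model
at small disorders in dimension 3}, J. Stat. Phys. {\bf 120}, 279--337 (2005).

\bibitem{Ch2}
T. Chen, {\em Convergence in higher mean of a random Schr\"odinger to a linear
Boltzmann evolution}, Comm. Math. Phys. {\bf 267}, 355--392 (2006).

\bibitem{CS}
T. Chen, I. Sasaki, {\em Boltzmann limit and quasifreeness for a homogenous
Fermi gas in a weakly disordered random medium}, arXiv:0711.0959 (2007).

\bibitem{ESY}
L. Erd\H{o}s, M. Salmhofer, H.-T. Yau, {\em Quantum diffusion for the Anderson
model in the scaling limit}, Ann. Henri Poincar\'e {\bf 8}, 621--685 (2007).

\bibitem{EY}
L. Erd\H{o}s, H.-T. Yau, {\em Linear Boltzmann equation as the weak coupling
limit of a random Schr\"odinger equation},
Comm. Pure Appl. Math. {\bf 53}, 667--735 (2000).

\bibitem{He}
F. Hern\'andez, {\em Lecture notes on quantum diffusion and random matrix
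theory}, arXiv:2511.04380 (2025).

\bibitem{Ka}
T. Kato, {\em Wave operators and similarity for some non-selfadjoint
operators}, Math. Ann. {\bf 162}, 258--279 (1966).

\bibitem{La}
L. J. Landau, {\em Bessel functions: monotonicity and bounds},
J. London Math. Soc. (2) {\bf 61}, 197--215 (2000).

\bibitem{LS}
J. Lukkarinen, H. Spohn, {\em Kinetic limit for wave propagation in a random
medium}, Arch. Ration. Mech. Anal. {\bf 183}, 93--162 (2007).

\bibitem{Sp}
H. Spohn, {\em Derivation of the transport equation for electrons moving
through random impurities}, J. Stat. Phys. {\bf 17}, 385--412 (1977).

\bibitem{Tr}
J. A. Tropp, {\em User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. {\bf 12}, 389--434 (2012).

\end{thebibliography}
\end{document}
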